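\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title{The number of blocks in exceptional collections\\ for invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem*{ConjectureO}{Orlov's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\HH}{HH}
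\def\kk{{\mathbf k}}
\def\ZZ{{\mathbb Z}}
\def\D{{\mathbf D}}
\def\x{{\vec x}}
\def\w{{\vec w}}
\def\one{{\mathbf 1}}

\begin{document}
\maketitle

\begin{abstract}
We study the least number $b(w)$ of blocks in a full strongly exceptional collection in the maximally graded category of singularities of an invertible polynomial $w$ in $n$ variables. Orlov conjectured that $b(w)\le n+1$, and Kravets proved this for $n\le3$. For a Brieskorn--Pham polynomial with arbitrary exponents $p_i\le p$, we construct a collection with at most $n+1-\lfloor n/(p-1)\rfloor$ blocks. We also prove a lower bound for $b(w)$ that holds for all invertible polynomials. In the Brieskorn--Pham case, these bounds determine $b(w)$ whenever $\lfloor n/(p_i-1)\rfloor$ does not depend on $i$. For all exponents, they determine $n+1-b(w)$ up to a factor of two and a logarithmic term.
\end{abstract}

\tableofcontents

\section{Introduction}

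Let $\kk$ be an algebraically closed field of characteristic $0$, and let
$$w=\sum_{i=1}^n x_1^{a_{i1}}\cdots x_n^{a_{in}}$$
be an invertible polynomial with maximal grading group $L_w$. Berglund--H\"ubsch mirror symmetry compares the graded category of singularities
$$\D_w:=\D^{L_w}_{\mathrm{sg}}\bigl(\kk[x_1,\dots,x_n]/(w)\bigr)$$
with the directed Fukaya category of the dual polynomial $w^t=\sum_j x_1^{a_{1j}}\cdots x_n^{a_{nj}}$. On the symplectic side, the critical points of a morsification of $w^t$ give an exceptional collection. Critical points with a common critical value give a \emph{block}, that is, a set of pairwise orthogonal exceptional objects. The following statement on the algebraic side is recorded in \cite{Kra} and proved there for $n\le3$.

\begin{ConjectureO}
The category $\D_w$ has a full strongly exceptional collection with at most $n+1$ blocks.
\end{ConjectureO}

We ask how many blocks are actually needed. Let $b(w)$ be the least number of blocks in a full strongly exceptional collection in $\D_w$, with the convention $\min\emptyset=\infty$.

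\subsection{Main results}

Our first result improves Orlov's bound for Brieskorn--Pham polynomials. No relation between the exponents is assumed.

\begin{Theorem}\label{thm1}
Let $w=x_1^{p_1}+\dots+x_n^{p_n}$, where $2\le p_i\le p$ for all $i$. Then
$$b(w)\le n+1-\Bigl\lfloor\frac n{p-1}\Bigr\rfloor .$$
\end{Theorem}

The second result limits the possible improvement for every invertible polynomial. Let $q_1,\dots,q_n$ be the weights of $w^t$, defined by $\sum_i a_{ij}q_i=1$ for all $j$. In the Brieskorn--Pham case $q_i=1/p_i$. Put
$$\delta(w):=\inf_{t\in\ZZ,\ t\ge1}\ \frac1t\sum_{i=1}^n\bigl(\lfloor tq_i\rfloor+\lceil tq_i\rceil\bigr).$$

\begin{Theorem}\label{thm2}
For every invertible polynomial, $b(w)\ge n+1-\lfloor\delta(w)\rfloor$. Moreover, $\delta(w)\le2\sum_iq_i$ and $\delta(w)\le n/(d-1)$, where $d$ is the least degree of a monomial of $w^t$.
\end{Theorem}

Combining the two, we obtain the following.

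\begin{Theorem}\label{thm3}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $w=\sum x_i^{p_i}$ and $\lfloor n/(p_i-1)\rfloor=s$ for all $i$, then $b(w)=n+1-s$.
\item For $w=\sum x_i^{p_i}$ with arbitrary exponents $p_i\ge2$,
$$\sum_{i=1}^n\frac1{p_i-1}-1-\ln n\ \le\ n+1-b(w)\ \le\ \sum_{i=1}^n\frac2{p_i}.$$
\item Let $w$ be a split sum of invertible polynomials in at most three variables each. If $\delta(w)<1$, in particular if $d\ge n+2$, then $b(w)=n+1$.
\end{enumerate}
\end{Theorem}

For example, take a Brieskorn--Pham polynomial in ten variables. The least number of blocks is $11$ if all exponents are at least $12$. It is $10$ if they lie between $7$ and $11$, and $9$ if each of them is $5$ or $6$. Part (c) shows that Kravets' bound is attained by all chains and loops in his range whose exponents are large enough.

\begin{remark*}
Neither sum in (b) can be improved by a constant factor. By (a), the middle term equals $\lfloor\sum 1/(p_i-1)\rfloor$ when all exponents are equal, and it equals $\sum2/p_i$ for quadrics. The proofs also show that all three theorems remain true if $b(w)-1$ is replaced by the least global dimension of the endomorphism algebra of a tilting object in $\D_w$.
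\end{remark*}

We do not determine $b(w)$ for every $w$. What remains is described in \S\ref{sec:general}.

\subsection{Method of proof}

For Brieskorn--Pham polynomials, Futaki and Ueda \cite{FU} found a full exceptional collection of grading shifts of $\kk$, indexed by the lattice points of an $n$-dimensional box. Morphisms go between the vertices of unit cubes, so they raise the sum of the coordinates by at most $n$. Kravets \cite[\S4]{Kra} showed that such a bound on the length of the morphisms allows one to mutate a collection into $n+1$ blocks.

We use the same kind of objects and the same mutations, but we replace the box by a non-convex set of lattice points. In the box, one residue modulo $p_i$ is omitted in the $i$-th direction. In our set, the omitted residue depends on the point. It is chosen by maximizing a counting function, as in the cycle lemma of Dvoretzky and Motzkin \cite{DM}. In Section~\ref{sec:coll}, we prove that the result is again a full strongly exceptional collection. In Section~\ref{sec:blocks}, we show that its morphisms are shorter with respect to a modified level function.

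The lower bound is proved in Section~\ref{sec:lower}. A collection with few blocks restricts the cohomological degrees of the powers of the Serre functor. We compare this restriction with explicit classes in twisted Hochschild cohomology.

\paragraph{Related work.}
Hirano and Ouchi \cite{HO} constructed full strongly exceptional collections for chain polynomials. Favero, Kaplan and Kelly \cite{FKK} constructed full exceptional collections for all invertible polynomials, and strong ones when all $1/q_i$ are integers.

Herschend, Iyama, Minamoto and Oppermann \cite{HIMO} asked when a Brieskorn--Pham category has a tilting object of global dimension at most $n-2$. Their examples come from quadratic terms and from the Dynkin pairs of exponents $(3,3)$, $(3,4)$, $(3,5)$. Related computations for tensor powers of type $A$ quivers are in \cite{El}. Theorem~\ref{thm1} gives such an object whenever $n\ge2p-2$, however large the exponents are. The idea of bounding the global dimension through powers of the Serre functor comes from \cite{HIMO}, where the condition $\sum 1/p_i>1$ is shown to be necessary but not sufficient. Lattice paths and the cycle lemma appear in other derived equivalences in \cite{CLR} and \cite{Xi}.

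\section{Preliminaries}\label{sec:prelim}

\subsection{Invertible polynomials}

We follow the conventions of \cite{Kra}. An invertible polynomial is a split sum of \emph{atoms}
\begin{equation}\label{eq:atom}
x_0x_1^{p_1}+x_1x_2^{p_2}+\dots+x_{m-1}x_m^{p_m},\qquad p_i\ge2,
\end{equation}
where $x_0=1$ for a chain and $x_0=x_m$ for a loop. The weights of the dual polynomial are positive. On each atom they satisfy
\begin{equation}\label{eq:weights}
p_iq_i+q_{i+1}=1,
\end{equation}
where $q_{m+1}=0$ for a chain and $q_{m+1}=q_1$ for a loop.

We denote the degrees of $x_i$ and $w$ by $\x_i,\w\in L_w$. In $\D_w$ we have $(\w)\simeq[2]$. By graded Auslander--Reiten duality, the Serre functor of $\D_w$ is
\begin{equation}\label{eq:serre}
\mathbb S\simeq\Bigl(\w-\sum\x_i\Bigr)[n-2]\simeq\Bigl(-\sum\x_i\Bigr)[n].
\end{equation}

\begin{lemma}\label{lem:TS}
For a split sum, $b(w+w')-1\le(b(w)-1)+(b(w')-1)$.
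\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the endomorphism algebras of full strongly exceptional collections with $b$ and $b'$ blocks. By the Thom--Sebastiani theorem \cite[Corollary~2.40]{BFK2}, we have $\D_{w+w'}\simeq\D^b(A\otimes A')$. The indecomposable projective modules $P\otimes P'$ form a full strongly exceptional collection there. Grouping them by the sum of the block numbers of $P$ and $P'$ gives $b+b'-1$ blocks.
\end{proof}

\subsection{Brieskorn--Pham singularities}

Let $w=\sum x_i^{p_i}$, so that $L_w/\langle\w\rangle=\bigoplus\ZZ/p_i\ZZ$. We need the following known facts; see \cite{FU} and \cite[\S3]{Kra}.

\begin{prop}\label{prop:known}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The space $\Hom(\kk,\kk(l)[j])$ is one-dimensional if
$$l=m\w-\sum_{i\in S}\x_i,\qquad j=|S|-2m$$
for some $S\subseteq\{1,\dots,n\}$ and $m\in\ZZ$. Otherwise it is zero.
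\item For any $l\in L_w$ and any $i$, each of the objects $\kk(l+j\x_i)$, $1\le j\le p_i$, is generated by the other $p_i-1$.
\item An exceptional collection generating $\kk(l)$ for all $l\in L_w$ is full.
\end{enumerate}
\end{prop}

Part (a) is computed from the Koszul factorization of $\kk$, whose entries $\pm x_i$ and $\pm x_i^{p_i-1}$ act on $\kk$ by zero. The objects in (b) are the composition factors of a grading shift of the perfect module $\kk[x_i]/(x_i^{p_i})$. Part (c) is the generation criterion for isolated singularities \cite[\S3.1.2]{Kra}.

\section{Exceptional collections for Brieskorn--Pham polynomials}\label{sec:coll}

In this section, we fix $w=\sum x_i^{p_i}$ and an integer $s\ge1$. We describe the objects of a collection depending on $s$, compute the morphisms between them, and then show that they generate all shifts of $\kk$.

\subsection{The objects}

Let $U=\prod_{i=1}^n\{1,\dots,p_i\}$. For $u\in U$, put $\kk_u=\kk(\sum u_i\x_i)$. Since $(\w)\simeq[2]$, every $\kk(l)$ is isomorphic to some $\kk_u[j]$. Consider the function
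$$f_u(t)=\#\{i\mid u_i\le t\}-st,\qquad t=0,1,2,\dots,$$
and let $\tau(u)$ be the smallest $t$ at which it attains its maximum. For $\tau=\tau(u)$, the inequalities $f_u(\tau)>f_u(\tau-r)$ read
\begin{equation}\label{A}
\#\{i\mid \tau-r<u_i\le\tau\}>sr\qquad\text{for }1\le r\le\tau .\tag{A}
\end{equation}

\begin{definition}
A point $u\in U$ with $\tau=\tau(u)$ is \emph{stable} if
\begin{gather}
\#\{i\mid\tau<u_i\le\tau+r+1\}\le sr\qquad\text{for all }r\ge0,\label{B}\tag{B}\\
\text{there is no $i$ with }u_i=p_i\le\tau .\label{C}\tag{C}
\end{gather}
\end{definition}

Condition \eqref{B} says that $f_u(t)\le f_u(\tau)-s$ for all $t>\tau$. Its case $r=0$ says that
\begin{equation}\label{eq:hole}
\text{no coordinate of a stable point $u$ equals }\tau(u)+1.
\end{equation}
Thus the value omitted in the $i$-th direction is $\min(\tau+1,p_i)$. It moves with $\tau$ and stops after one full period. This stopping is what allows the exponents to be different.

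For a stable $u$, define $e(u)\in\ZZ^n$ by
$$e(u)_i=\begin{cases}-u_i&\text{if }u_i\le\tau(u),\\ p_i-u_i&\text{if }u_i>\tau(u).\end{cases}$$
Writing $|e|=\sum e_i$ for the sum of the coordinates, put
$$E_u:=\kk\Bigl(-\sum_i e(u)_i\,\x_i\Bigr)\bigl[\,|e(u)|\,\bigr].$$
This object is isomorphic to a cohomological shift of $\kk_u$.

\begin{prop}\label{prop:main}
The objects $E_u$ for stable $u$, ordered by increasing $|e(u)|$, form a full strongly exceptional collection in $\D_w$.
\end{prop}

\subsection{Verifying exceptionality}

Let $\one_S\in\{0,1\}^n$ denote the indicator vector of $S$. By Proposition~\ref{prop:known}(a), $\Hom^\bullet(E_u,E_{u'})$ is non-zero exactly when
\begin{equation}\label{eq:adj}
u'_i\equiv u_i-(\one_S)_i\pmod{p_i}\quad\text{for all }i
\end{equation}
holds for some $S$. The next lemma lifts this congruence to an equality in $\ZZ^n$.

\begin{lemma}\label{lem:mor}
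Let $u,u'$ be stable points satisfying \eqref{eq:adj}. Put $\tau=\tau(u)$ and $\tau'=\tau(u')$. Then $e(u')=e(u)+\one_S$, and one of the following holds:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\tau'=\tau-1$ and $|S|>s$;
\item $\tau'=\tau\ge1$ and $|S|<n-s$;
\item $\tau'=\tau=0$ and $S$ contains no $i$ with $u'_i=p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\{i\in S\mid u_i=1\}$. For $i\notin Z$ we have $u'_i=u_i-(\one_S)_i$. For $i\in Z$ we have $u_i=1$ and $u_i'=p_i$, so \eqref{eq:hole} and \eqref{C} give
\begin{equation}\label{eq:Z}
u_i\le\tau,\qquad u'_i>\tau'\qquad(i\in Z).
\end{equation}

\smallskip\noindent\textit{Step 1: $\tau'\in\{\tau-1,\tau\}$.}
Suppose that $\tau'=\tau+r$ with $r\ge1$. By \eqref{A} for $u'$, more than $sr$ indices satisfy $\tau<u'_i\le\tau+r$. They are not in $Z$ by \eqref{eq:Z}, so they satisfy $\tau<u_i\le\tau+r+1$. This contradicts \eqref{B} for $u$.

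Suppose that $\tau=\tau'+r+1$ with $r\ge1$. By \eqref{A} for $u$, more than $sr$ indices satisfy $\tau'+1<u_i\le\tau$. They are not in $Z$ since $u_i\ge2$, so they satisfy $\tau'<u'_i\le\tau'+r+1$. This contradicts \eqref{B} for $u'$.

\smallskip\noindent\textit{Step 2: $e(u')=e(u)+\one_S$.}
For $i\in Z$, \eqref{eq:Z} gives $e(u)_i=-1$ and $e(u')_i=0$, as required. For $i\notin Z$, it suffices to see that $u_i\le\tau$ if and only if $u'_i\le\tau'$. If $u_i\le\tau$, then $u'_i\le\tau\le\tau'+1$, and so $u_i'\le\tau'$ by \eqref{eq:hole}. If $u_i>\tau$, then $u_i\ge\tau+2$ by \eqref{eq:hole}, and so $u'_i\ge\tau+1>\tau'$.

\smallskip\noindent\textit{Step 3: the set $S$.}
Let $\tau'=\tau-1$. By \eqref{A}, more than $s$ indices satisfy $u_i=\tau$. No coordinate of $u'$ equals $\tau=\tau'+1$, so all these indices lie in $S$. This is (i).

Let $\tau'=\tau\ge1$. By \eqref{A}, more than $s$ indices satisfy $u'_i=\tau$. They are not in $Z$ by \eqref{eq:Z}. No coordinate of $u$ equals $\tau+1$, so none of them lies in $S$. This is (ii).

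Let $\tau'=\tau=0$. Then $Z=\emptyset$ by \eqref{eq:Z}, so $u'_i=u_i-1<p_i$ for all $i\in S$. This is (iii).
\end{proof}

\subsection{Generating shifts of \texorpdfstring{$\kk$}{k}}

\begin{lemma}\label{lem:gen}
The objects $E_u$ for stable $u$ generate $\kk_v$ for every $v\in U$.
\end{lemma}

\begin{proof}
For $u\in U$, let $\sigma(u)$ be the largest $t$ such that $f_u(t)>\max f_u-s$. Then $\sigma(u)\ge\tau(u)$, and equality is equivalent to \eqref{B}. We prove that $\kk_u$ is generated, by induction on the lexicographically ordered triple of non-negative integers
$$\Bigl(\sigma(u),\ \ \#\{i\mid u_i=\sigma(u)\},\ \ \sum u_i\Bigr).$$
If $u$ is stable, there is nothing to prove. Otherwise, write $\tau=\tau(u)$, $\sigma=\sigma(u)$, and choose an index $i$ as follows.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item If $\sigma>\tau$, choose $i$ with $u_i=\sigma$. It exists, since otherwise we would have $f_u(\sigma)=f_u(\sigma-1)-s\le\max f_u-s$.
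\item If $\sigma=\tau$, then \eqref{C} fails. Choose $i$ with $u_i=p_i\le\tau$.
\end{enumerate}
By Proposition~\ref{prop:known}(b), it is enough to show that every $v\in U$ that differs from $u$ exactly in the $i$-th coordinate has a smaller triple.

We have $f_v(\tau)\ge f_u(\tau)$. Indeed, in case (1) the index $i$ is not counted in $f_u(\tau)$, and in case (2) it is counted in $f_v(\tau)$. Since $u_i\le\sigma$, we also have $f_v(t)\le f_u(t)$ for $t\ge\sigma$. Hence, for $t>\sigma$,
$$f_v(t)\le f_u(t)\le f_u(\tau)-s\le\max f_v-s.$$
This means that $\sigma(v)\le\sigma$.

Suppose that $\sigma(v)=\sigma$. In case (1), the second entry of the triple drops by one. In case (2), we have $v_i<u_i\le\sigma$, so the second entry does not grow and the third one drops.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $u,u'$ be stable and $\Hom^\bullet(E_u,E_{u'})\ne0$. Then $e(u')=e(u)+\one_S$ by Lemma~\ref{lem:mor}, so
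$$\Hom(E_u,E_{u'}[j])=\Hom\Bigl(\kk,\ \kk\Bigl(-\sum_{i\in S}\x_i\Bigr)\bigl[|S|+j\bigr]\Bigr).$$
By Proposition~\ref{prop:known}(a), this is $\kk$ for $j=0$ and zero otherwise. If $u\ne u'$, then $S\neq\emptyset$ and $|e(u')|>|e(u)|$. Thus the collection is strongly exceptional. It is full by Lemma~\ref{lem:gen} and Proposition~\ref{prop:known}(c).
\end{proof}

\begin{remark}
For $s\ge n$ we always have $\tau(u)=0$. The points $e(u)$ then fill the box $\prod\{0,\dots,p_i-2\}$, and we recover the collection of \cite{FU}.
\end{remark}

\section{Block decompositions}\label{sec:blocks}

\subsection{Inverting arrows}

\begin{definition}
A \emph{level function of width $g$} on a strongly exceptional collection assigns an integer $\lambda(E)$ to each object so that $1\le\lambda(F)-\lambda(E)\le g$ whenever $E\ne F$ and $\Hom(E,F)\ne0$.
\end{definition}

Objects of the same level form a block. The following lemma is due to Kravets \cite[\S4.3]{Kra}; we include a short proof.

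\begin{lemma}\label{lem:fold}
If $\D_w$ has a full strongly exceptional collection with a level function of width $g$, then $b(w)\le g+1$.
\end{lemma}

\begin{proof}
Let the levels lie in $\{0,\dots,N\}$. We may assume that $N>g$. Let $\mathcal C$ be the block of level $N$. For every other object $E$ of the collection, define $E'$ by the triangle
$$E'\to E\xrightarrow{\ \mathrm{coev}\ }\bigoplus_{F\in\mathcal C}\Hom(E,F)^*\otimes F\to E'[1].$$
For $F\in\mathcal C$, this gives $\Hom^\bullet(E',F)=0$. Since $\Hom^\bullet(F,E)=0$, it also gives
\begin{gather*}
\Hom^\bullet(F[-1],E')=\Hom(E,F)^*\quad\text{(in degree $0$)},\\
\Hom^\bullet(E_1',E_2')=\Hom^\bullet(E_1',E_2)=\Hom^\bullet(E_1,E_2).
\end{gather*}
Give $E'$ the level of $E$, and give $F[-1]$ the level $N-g-1\ge0$. If $\Hom(E,F)\ne0$, then $N-g\le\lambda(E)\le N-1$, so the inverted arrow raises the level by a number between $1$ and $g$.

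Thus the objects $E'$ and $F[-1]$ form a full strongly exceptional collection with a level function of width $g$ taking values in $\{0,\dots,N-1\}$. We conclude by induction on $N$.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
On any of the collections of Proposition~\ref{prop:main}, the function $|e(u)|$ is a level function of width $n$. This settles the case $n<p-1$.

Now let $s=\lfloor n/(p-1)\rfloor\ge1$, and take the collection corresponding to this $s$. By Lemma~\ref{lem:fold}, it is enough to show that
$$\lambda(E_u):=|e(u)|+s\,\tau(u)$$
is a level function of width $n-s$. Let $u\ne u'$ be stable points satisfying \eqref{eq:adj}, so that $S\ne\emptyset$. We go through the cases of Lemma~\ref{lem:mor}.

In case (i), the level grows by $|S|-s$, which lies between $1$ and $n-s$.

In case (ii), it grows by $|S|$, and $1\le|S|<n-s$.

In case (iii), it again grows by $|S|\ge1$. Condition \eqref{B} for $u'$ with $r=p-2$ says that at most $s(p-2)$ coordinates of $u'$ are smaller than $p$. Hence at least $n-s(p-2)\ge s$ indices satisfy $u'_i=p$, and therefore $u_i'=p_i$. None of them lies in $S$, so $|S|\le n-s$.
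\end{proof}

\begin{example}
Let $w=x^3+y^3$ and $s=1$. There are four stable points:
$$\begin{array}{c|cccc}
u&(1,1)&(3,3)&(2,3)&(3,2)\\ \hline
\tau(u)&1&0&0&0\\
e(u)&(-1,-1)&(0,0)&(1,0)&(0,1)\\
\lambda&-1&0&1&1
\end{array}$$
The corner $(1,1)$ of the Futaki--Ueda square has been replaced by $(-1,-1)$. The three arrows form the graph $D_4$, and each raises $\lambda$ by one. One step of Lemma~\ref{lem:fold} gives two blocks.
\end{example}

\subsection{Exponents of different sizes}

When the exponents are far apart, it is better to apply Theorem~\ref{thm1} to groups of variables.

\begin{prop}\label{prop:greedy}
For $w=\sum x_i^{p_i}$, we have $n+1-b(w)\ge\sum_i\frac1{p_i-1}-1-\ln n$.
\end{prop}

\begin{proof}
We split off groups of variables one after another. At the $j$-th step, let $c_1\le c_2\le\cdots$ be the numbers $p_i-1$ for the variables not yet used. Let $m_j$ be the smallest $m$ with $c_m\le m$, and take the first $m_j$ of these variables as the $j$-th group. We stop when there is no such $m$. Let $\gamma$ be the number of groups obtained.

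By Theorem~\ref{thm1}, the polynomial formed by the $j$-th group needs at most $m_j$ blocks, and each leftover monomial needs at most two. Lemma~\ref{lem:TS} gives $n+1-b(w)\ge\gamma$.

It remains to estimate $\gamma$. Put $m_0=1$. Minimality of $m_j$ gives $c_r\ge r$ for $r\le m_j$, and in particular $c_{m_j}=m_j$. So all numbers used later are at least $m_j$. In the $j$-th group we therefore have $c_r\ge\max(r,m_{j-1})$ and $m_j\ge m_{j-1}$, whence
$$\sum_{r=1}^{m_j}\frac1{c_r}\le1+\sum_{r=m_{j-1}+1}^{m_j}\frac1r\le1+\ln\frac{m_j}{m_{j-1}}.$$
The leftover variables satisfy $c_r\ge\max(r,m_\gamma)$, so they contribute at most $1+\ln(n/m_\gamma)$. Adding up, we get $\sum1/(p_i-1)\le\gamma+1+\ln n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section, $w$ is an arbitrary invertible polynomial. For an integer $t\ge1$, put
$$\varphi(t)=\sum_{i=1}^n\bigl(\lfloor tq_i\rfloor+\lceil tq_i\rceil\bigr),\qquad l_t=-(t+1)\sum_{i=1}^n\x_i .$$

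\subsection{Hochschild classes}

For $l\in L_w$, let $\HH^r(l)$ be the space of morphisms $\mathrm{Id}\to(l)[r]$ in the derived category of dg endofunctors of the category of graded matrix factorizations of $w$. For $K\subseteq\{1,\dots,n\}$, let $w_K$ be obtained from $w$ by setting $x_i=0$ for $i\notin K$, and let $\Jac(w_K)$ be its Jacobian algebra in the remaining variables. We use two known results.

\begin{prop}[{\cite[Theorem~1.2]{BFK1}}]\label{prop:BFK}
Suppose that $K=\{i\mid h_i=1\}$ for some diagonal transformation $(h_1,\dots,h_n)$ preserving $w$. Then, for all $l\in L_w$ and $M\in\ZZ$, the component of $\Jac(w_K)$ of degree
$$l+\sum_{i\notin K}\x_i+M\w$$
is a direct summand of $\HH^{\,n-|K|+2M}(l)$.
\end{prop}

\begin{prop}[{see \cite{Kre} and \cite[\S2]{HLSW}}]\label{prop:socle}
The socle of the Jacobian algebra of the atom \eqref{eq:atom} is spanned by $\prod_{i\le m} x_i^{p_i-1}$ for a loop, and by $x_m^{p_m-2}\prod_{i<m}x_i^{p_i-1}$ for a chain. In particular, all divisors of this monomial are non-zero in the Jacobian algebra.
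\end{prop}

\begin{lemma}\label{lem:class}
For every $t\ge1$, we have $\HH^{\,n+\varphi(t)}(l_t)\ne0$.
\end{lemma}

\begin{proof}
Put $M_i=\lceil tq_i\rceil$ and $\theta_i=M_i-tq_i\in[0,1)$. Let $M=\sum M_i$ and $K=\{i\mid\theta_i\ne0\}$. Then $\varphi(t)=2M-|K|$. On each atom, with the conventions of \eqref{eq:weights}, consider the integers
$$c_i:=p_iM_i+M_{i+1}-t=p_i\theta_i+\theta_{i+1}.$$
If $\theta_i=0$, then $\theta_{i+1}=c_i$ is an integer, so $\theta_{i+1}=c_i=0$. Hence $K$ meets each chain in an initial segment, and it either contains or misses each loop.

Such a set satisfies the assumption of Proposition~\ref{prop:BFK}. Put $h_i=1$ for $i\in K$. On a chain, take a non-trivial $p_i$-th root of unity at the first index $i\notin K$, and continue by solving $h_{j-1}h_j^{p_j}=1$. On a loop missed by $K$, take any non-trivial diagonal symmetry. It moves every variable, because $h_j=1$ implies $h_{j-1}=1$.

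For $i\in K$ we have $1\le c_i\le p_i$. If $i$ is the last index of $K$ in a chain, then $\theta_{i+1}=0$ and $c_i\le p_i-1$. By Proposition~\ref{prop:socle}, applied to the atoms of $w_K$, the monomial $\prod_{i\in K}x_i^{c_i-1}$ is non-zero in $\Jac(w_K)$.

Finally, $M\w=\sum_i(c_i+t)\x_i$, since both sides are the degree of the product of the monomials of $w$ raised to the powers $M_i$. So our monomial has degree
$$\sum_{i\in K}(c_i-1)\x_i=l_t+\sum_{i\notin K}\x_i+M\w ,$$
and Proposition~\ref{prop:BFK} applies.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}

\begin{prop}\label{prop:gldim}
Let $T$ be a tilting object in $\D_w$, and let $A=\End(T)$ have finite global dimension $g$. Then $g\ge n-\delta(w)$.
\end{prop}

\begin{proof}
Fix $t\ge1$. Under the equivalence $\D_w\simeq\D^b(A)$, the Serre functor is the derived tensor product with the bimodule $A^*=\Hom_\kk(A,\kk)$. It sends $A$ to the module $A^*$. Each further application lowers the bottom cohomological degree by at most $g$. So $\RHom(T,\mathbb S^{t+1}T)$ is situated in degrees $\ge-tg$.

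By \eqref{eq:serre}, the complex of bimodules $B=\RHom(T,T(l_t))$ is then situated in degrees $\ge n(t+1)-tg$. By Morita invariance, $\HH^r(l_t)=\Ext^r_{A\otimes A^{\mathrm{op}}}(A,B)$, and this vanishes for $r<n(t+1)-tg$. Lemma~\ref{lem:class} now gives
$$n+\varphi(t)\ge n(t+1)-tg,$$
that is, $g\ge n-\varphi(t)/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The sum of the objects of a full strongly exceptional collection with $b$ blocks is a tilting object. The quiver of its endomorphism algebra has no paths of length $b$, so the global dimension is at most $b-1$. Proposition~\ref{prop:gldim} gives $n+1-b\le\delta(w)$, and the left-hand side is an integer.

If $t$ is a common denominator of the $q_i$, then $\varphi(t)/t=2\sum q_i$. For the last bound, note that $0<(d-1)q_i<1$ for all $i$. Indeed, at the last index of a chain we have $q_i=1/p_i$ and $d\le p_i$. At any other index we have $q_i<1/p_i$ and $d\le p_i+1$. Hence $\varphi(d-1)=n$.
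\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For (a), apply Theorem~\ref{thm1} with $p=\max p_i$ and Theorem~\ref{thm2} with $d=\min p_i$. Part (b) follows from Proposition~\ref{prop:greedy} and Theorem~\ref{thm2}. In (c), the inequality $b(w)\le n+1$ follows from \cite[Theorem~2]{Kra} and Lemma~\ref{lem:TS}, and the opposite one follows from Theorem~\ref{thm2}.
\end{proof}

\subsection{General pattern and concluding remarks}\label{sec:general}

\begin{remark}\label{rem:gor}
Suppose that all the numbers $1/q_i$ are integers. The equivalences of \cite[\S\S3.2--3.4]{FKK} then identify $\D_w$ with the category of $\sum x_i^{1/q_i}$. So Theorem~\ref{thm1} and Theorem~\ref{thm3}(a,b) apply to these chains and loops too, with $p_i$ replaced by $1/q_i$. For example, the loop $x_nx_1^a+x_1x_2^a+\dots+x_{n-1}x_n^a$ has $b(w)=n+1-\lfloor n/a\rfloor$.
\end{remark}

\begin{example}\label{ex:small}
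Let $w$ be a split sum of $n_2$ squares, $n_3$ cubes and $n_4$ fourth powers. Taking $t=2$ and $t=3$ in the definition of $\delta(w)$, we get
$$n+1-b(w)\le n_2+\min\Bigl(\Bigl\lfloor\frac{n_3+n_4}2\Bigr\rfloor,\ \Bigl\lfloor\frac{2n_3+n_4}3\Bigr\rfloor\Bigr).$$
This is an equality. By Theorem~\ref{thm1}, each of $x^2$, $x^3+y^3$ and $x^4+y^4+z^4$ saves one block compared with Orlov's bound. So does $x^3+y^4$, whose category is the derived category of the bipartite quiver $E_6$. Now form as many pairs $x^3+y^4$ as possible, group the remaining variables, and use Lemma~\ref{lem:TS}.
\end{example}

In every case where we can compute $b(w)$, it equals the lower bound of Theorem~\ref{thm2}. This suggests the following.

\begin{question}
Is $b(w)=n+1-\lfloor\delta(w)\rfloor$ for every invertible polynomial?
\end{question}

We can neither prove nor disprove this. For instance, it would give three blocks for $x^4+y^4+z^r$ for all $r$, whereas Theorem~\ref{thm1} gives three blocks only for $r\le4$. For chains and loops outside Remark~\ref{rem:gor}, our contribution is the lower bound alone.

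\end{document}
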